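\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\RM{\mathbb{R}}
\def\CM{\mathbb{C}}
\def\ZM{\mathbb{Z}}
\def\SM{\mathbb{S}}
\def\CP{\mathbb{C}\mathrm{P}}
\def\OP{\mathbb{O}\mathrm{P}}
\def\SO{\mathrm{SO}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\U{\mathrm{U}}
\def\Spin{\mathrm{Spin}}
\def\G{\mathrm{G}}
\def\F{\mathrm{F}}
\def\E{\mathrm{E}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\ft{\mathfrak{t}}
\def\R{\mathcal{R}}
\def\W{\mathcal{W}}
\def\re{\operatorname{Re}}
\def\tr{\operatorname{tr}}
\def\pr{\operatorname{pr}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\title[Geometrically formal homogeneous spaces]{Geometrically formal homogeneous spaces of non-zero Euler characteristic}
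\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Riemannian metric on a closed manifold is formal if its harmonic forms are closed under the wedge product. We prove that a generalized flag manifold carries a formal metric, invariant or not, exactly when it is a product of Hermitian symmetric spaces and copies of the twistor space of $\G_2/\SO(4)$. All other flag manifolds are neither scalable nor quasiregularly elliptic. We also find all formal homogeneous metrics on compact simply connected manifolds of non-zero Euler characteristic: they are those whose harmonic forms are parallel.

\medskip

\noindent 2020 {\it Mathematics Subject Classification}: Primary: 53C30, 58A14, 57T15. Secondary: 17B22, 30C65.

\smallskip

\noindent {\it Keywords}: Geometric formality, harmonic forms, flag manifolds, root systems, scalable spaces.
\end{abstract}
\maketitle

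\section{Introduction}

Formal metrics were introduced by Kotschick \cite{k}, following an observation of Sullivan \cite{su}. A Riemannian metric on a closed oriented manifold $M^m$ is {\em formal} if the wedge product of any two harmonic forms is harmonic, and $M$ is {\em geometrically formal} if it carries such a metric. The harmonic forms of a formal metric have constant length, so evaluating them at a point gives an embedding of graded algebras
\begin{equation}\label{emb}
H^*(M,\RM)\hookrightarrow\Lambda^*\RM^m .
\end{equation}

The basic examples are the compact symmetric spaces, and this raises the problem of deciding which other homogeneous spaces are geometrically formal. Kotschick and Terzi\'c found non-symmetric examples with vanishing Euler characteristic \cite{kt11}. For non-zero Euler characteristic they excluded several families: complete flag manifolds of the classical groups and of $\G_2$ \cite{kt03}, the spaces $\U(n+2)/\U(n)\U(1)\U(1)$ \cite{kt09}, and certain sphere bundles \cite{kt11}. Their arguments rest on explicit relations between classes of degree two. Amann and Ziller \cite{az} showed that a formal homogeneous metric of positive sectional curvature is symmetric or lives on a rational homology sphere; their work deals in particular with the Wallach flag manifolds. To our knowledge the problem has remained open for general flag manifolds, notably for those with $b_2=1$, and there has been no classification of the formal invariant metrics when $\chi(M)\neq0$. We settle both questions.

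A compact simply connected homogeneous space with $\chi\ne0$ is a product of spaces $G_i/H_i$, with $G_i$ simple and $H_i$ a proper subgroup of maximal rank \cite{bs}. We call them its {\em factors}. The first result concerns arbitrary metrics. It applies to every generalized flag manifold, that is, to every compact simply connected homogeneous K\"ahler manifold.

\begin{Theorem}\label{main1}
Let $M$ be a compact simply connected homogeneous space with $\chi(M)\neq0$, all of whose factors have $b_2>0$. Then $M$ is geometrically formal if and only if an embedding \eqref{emb} exists, and this happens if and only if each factor is one of the following manifolds:
\begin{itemize}
\item An irreducible compact Hermitian symmetric space.
\item The twistor space $Z=\G_2/\U(2)$ of $\G_2/\SO(4)$.
\end{itemize}
\end{Theorem}

For invariant metrics no assumption on $b_2$ is needed.

\begin{Theorem}\label{main2}
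Let $(M,g)$ be a compact simply connected homogeneous Riemannian manifold with $\chi(M)\ne0$. Then $g$ is formal if and only if $(M,g)$ is a Riemannian product of symmetric spaces and of copies of $Z$ with invariant K\"ahler metrics. In particular, $g$ is formal if and only if all its harmonic forms are parallel.
\end{Theorem}

A few remarks on these statements are in order. The space $Z$ has the Betti numbers of $\CP^5$, so the harmonic forms of a K\"ahler metric on it are spanned by the powers of the K\"ahler form. A factor can be a symmetric space without $(G_i,H_i)$ being a symmetric pair. This happens for $\SM^6=\G_2/\SU(3)$ and for
\begin{equation}\label{hidden}
\begin{gathered}
\CP^{2n-1}=\Sp(n)/\U(1)\Sp(n-1),\qquad \SO(2n+2)/\U(n+1)=\SO(2n+1)/\U(n),\\
\SO(7)/\SO(2)\SO(5)=\G_2/\U(2),
\end{gathered}
\end{equation}
where the last $\U(2)$ is not conjugate to the one defining $Z$. We do not decide whether a non-symmetric factor with $b_2=0$ can carry a {\em non-invariant} formal metric. The obstruction \eqref{emb} is not sufficient for that purpose, see Remark \ref{wallach}.

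Condition \eqref{emb} also appears in metric geometry. Heikkil\"a and Pankka \cite{hp} proved that it holds whenever there is a non-constant quasiregular map $\RM^m\to M$. For closed simply connected manifolds which are formal in the sense of rational homotopy theory, as flag manifolds are, Berdnikov, Guth and Manin \cite{bgm} proved that it is equivalent to scalability in the sense of \cite{bm}. Theorem \ref{main1} therefore yields:

\begin{Corollary}
A generalized flag manifold $M^m$ is scalable if and only if all its factors are listed in Theorem \ref{main1}. Otherwise every quasiregular map $\RM^m\to M$ is constant.
\end{Corollary}

Our starting point is the method which Moroianu, Pilca and Semmelmann \cite{mps} applied to almost quaternion-Hermitian structures. If $\chi(G/H)\ne0$, the weights of the isotropy representation are roots of $G$, and unless the pair is symmetric, three of them add up to zero. A geometric structure can then be tested against the geometry of the root system.

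We use this twice. Since the weights are roots, their product does not vanish on the regular eigenvectors of Coxeter elements. This forces all derivations of low degree of $H^*(M,\RM)$ to be multiples of the grading derivation (Proposition \ref{der}). On the other hand, an embedding \eqref{emb} produces many derivations, because contraction with a bivector is an operator of second order. Comparing the two facts gives Theorem \ref{main1}. For Theorem \ref{main2} it remains to treat semisimple $H$. There a triple of weights with sum zero imposes a quadratic equation on the characteristic classes (Lemma \ref{tri}), and scalar products of roots show that it cannot hold. The classical groups and $\F_4/\Spin(8)$ are handled by separate arguments.

\section{Preliminaries}

In Sections 2--4, unless stated otherwise, $M=G/H$ satisfies the following conditions:
\begin{itemize}
\item $G$ is compact, connected and simple, of rank $r\ge2$. (Rank one only gives $\SM^2$.)
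\item $H$ is a proper connected subgroup containing a maximal torus $T$ of $G$.
\end{itemize}
Subgroups are named up to finite coverings. We fix an invariant scalar product $Q=\la\cdot,\cdot\ra$ on $\g$, write $\g=\h\oplus\m$ orthogonally, and identify $\ft$ with $\ft^*$. Long roots have square length $2$. The root system $\R$ of $\g$ is the disjoint union of $\R(\h)$ and the set $\W$ of weights of $\m^\CM$. Hence $\m$ is a sum of pairwise inequivalent $T$-modules $\m_\alpha=\m_{-\alpha}$ of dimension two. For an invariant metric $g$ these planes are orthogonal, and $g=x_\alpha Q$ on $\m_\alpha$ with $x_\alpha>0$.

Invariant forms on $M$ are identified with elements of $(\Lambda^*\m^*)^H$. They compute the cohomology, and they include the harmonic forms of every invariant metric. There are no invariant $1$-forms. Let $F(X,Y):=[X,Y]_\h$ for $X,Y\in\m$. Up to sign this is the curvature of the canonical connection. Its $\ft$-component is $\sum\alpha\, z_\alpha$, where the sum runs over $\W/\pm$ and $z_\alpha=-z_{-\alpha}$ is a $Q$-unit area form on $\m_\alpha$.

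Let $P=\RM[y_1,\dots,y_r]$ be the algebra of $H$-invariant polynomials on $\h$, or equivalently of polynomials on $\ft$ invariant under the Weyl group of $H$. Let $f_1,\dots,f_r\in P$ be basic invariants of $G$, of degrees $d_1\le\dots\le d_r$. By Borel's theorem \cite{b}, the map $f\mapsto[f(F)]$ induces an isomorphism
\begin{equation}\label{borel}
A:=P/(f_1,\dots,f_r)\simeq H^*(M,\RM).
\end{equation}
We grade $A$ by polynomial degree, so that $A_k=H^{2k}(M,\RM)$, and let $E$ be the derivation which is multiplication by $k$ in degree $k$. The positive integer
$$\kappa(G):=d_r-d_{r-1}$$
is tabulated in the Appendix.

\begin{Lemma}\label{retr}
Suppose that $H^*(M,\RM)$ embeds as a graded algebra in some exterior algebra $\Lambda^*V^*$. Then one can take $\dim V=m$, and there is a degree-preserving $A$-linear projection $\pi:\Lambda^*V^*\to A$. For each even derivation $X$ of $\Lambda^*V^*$, the map $\pi\circ X|_A$ is a derivation of $A$.
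\end{Lemma}

\begin{proof}
Restrict to an $m$-dimensional subspace on which the top class is non-zero. By Poincar\'e duality the restriction is still injective on $A$. For a $k$-form $\varphi$, let $\pi(\varphi)$ be the unique element of $H^k$ such that $\pi(\varphi)\wedge b=\varphi\wedge b$ for all $b\in H^{m-k}$. This is an $A$-linear projection, and the last claim follows from $A$-linearity.
\end{proof}

\section{The classification for arbitrary metrics}

We begin with the derivations of $A$. The use of the Jacobian below goes back to Shiga and Tezuka \cite{st}, who showed that $A$ has no derivations of negative degree.

\begin{Proposition}\label{der}
Every derivation $D$ of $A$ of degree $e$, with $0\le e<\kappa(G)$, is of the form $D=bE$ for some $b\in A_e$.
\end{Proposition}

\begin{proof}
Let $I:=(f_1,\dots,f_{r-1})\subset P$ and $J:=\det(\partial f_i/\partial y_j)\in P$. By the chain rule and property (R1) of the Appendix, $J$ is a non-zero multiple of the product of the positive weights in $\W$. These weights are roots, so by (R2) the only common zero of $f_1,\dots,f_{r-1},J$ in $\ft^\CM$ is the origin. These $r$ homogeneous elements of the polynomial ring $P$ thus form a regular sequence. In particular $J$ is not a zero divisor in $P/I$.

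By lifting the elements $D(y_j)$ we obtain a derivation $\tilde D$ of $P$, of degree $e$, which preserves the ideal $(f_1,\dots,f_r)$. For $i<r$ the degree of $\tilde Df_i$ is less than $d_r$, so $\tilde Df_i\in I$. Moreover $\tilde Df_r\equiv d_r\,bf_r$ modulo $I$ for some $b\in P$ of degree $e$. The derivation $D':=\tilde D-bE$ then satisfies
$$\sum_j\frac{\partial f_i}{\partial y_j}\,D'y_j=D'f_i\in I,\qquad 1\le i\le r.$$
By Cramer's rule $J\,D'y_j\in I$. Hence $D'y_j\in I$ for all $j$, and $D'$ induces zero on $A$.
\end{proof}

Contractions with harmonic $2$-forms of a formal metric were used in \cite{gn}. The next argument needs no metric.

\begin{Proposition}\label{lef}
Suppose that $A$ embeds in an exterior algebra, and let $0\ne\omega\in A_1$. Then $\omega^N\ne0$ for $N:=m/2$, and $A_k=\RM\,\omega^k$ for $1\le k\le\kappa(G)$.
\end{Proposition}

\begin{proof}
Take $V$ and $\pi$ as in Lemma \ref{retr}. Choose $v,w\in V$ with $\iota_v\iota_w\omega=1$, and put $L:=\pi\circ\iota_v\iota_w|_A$. For $a,b\in A$ we have
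$$\Gamma(a,b):=L(ab)-L(a)b-aL(b)=\pi(\iota_va\wedge\iota_wb-\iota_wa\wedge\iota_vb).$$
Thus $\Gamma$ is symmetric, and for $a\in A_k$ the map $\Gamma(a,\cdot)$ is a derivation of degree $k-1$.

By Proposition \ref{der}, $\Gamma(\omega,\cdot)=cE$ for some $c\in\RM$. The commutator of $L$ with multiplication by $\omega$ is therefore $\mathrm{id}+cE$. It has trace zero, while $\tr E=\frac N2\dim A$ by Poincar\'e duality. Hence $c=-2/N$. By induction,
$$L(\omega^j)=j\Big(1-\frac{j-1}N\Big)\omega^{j-1},$$
which shows that $\omega^j\neq0$ for $j\le N$.

Let now $a\in A_k$ with $1\le k\le\kappa(G)$. Proposition \ref{der} gives $\Gamma(a,\cdot)=bE$ with $b\in A_{k-1}$, so
$$ck\,a=\Gamma(\omega,a)=\Gamma(a,\omega)=b\,\omega.$$
Thus $A_k=\omega A_{k-1}$, and the second claim follows.
\end{proof}

\begin{Proposition}\label{list}
If $b_2(M)>0$ and $A$ embeds in an exterior algebra, then $(G,H)$ is a Hermitian symmetric pair, or one of the pairs \eqref{hidden}, or $M=Z$.
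\end{Proposition}

\begin{proof}
By Proposition \ref{lef}, $b_2(M)=1$, so the center of $\h$ is a line. Its centralizer $K$ in $G$ is connected and contains $H$, and by \eqref{borel} the class $\omega$ is pulled back from $G/K$. Since $\omega^N\ne0$, we get $H=K$. Thus $\h=\RM\oplus\h'$, where the Dynkin diagram of $\h'$ arises from that of $\g$ by deleting one node.

If $G$ is of type $A$, then $M$ is a complex Grassmannian. Otherwise $\kappa(G)\ge2$, so $\dim A_2=1$. By \eqref{borel}, $\dim A_2$ is the number of simple summands of $\h'$. The deleted node is therefore an end of the diagram. In types $B$, $C$, $D$ and $G_2$, all end nodes give spaces in our list. So do the pairs $(\g,\h')=(E_6,D_5)$ and $(E_7,E_6)$. The other possibilities are:
$$
\begin{array}{c|c|c|c|c}
\g&F_4&E_6&E_7&E_8\\\hline
\h'&B_3,\ C_3&A_5&A_6,\ D_6&A_7,\ D_7,\ E_7\\\hline
k&4,\ 4&3&3,\ 4&3,\ 4,\ 6\\\hline
\kappa(G)&4&3&4&6
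\end{array}
$$
Here $k$ is the degree of the second basic invariant of $\h'$. In each case $k<d_2$, so up to degree $k$ the only relation in \eqref{borel} is $f_1$, which eliminates the quadratic invariant of $\h'$. Hence $\dim A_k\ge2$. As $k\le\kappa(G)$, this contradicts Proposition \ref{lef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The listed manifolds carry metrics whose harmonic forms are parallel, and so do their products. Such metrics are formal, and a formal metric gives an embedding \eqref{emb}. Finally, an embedding \eqref{emb} restricts to the cohomology of each factor, and Proposition \ref{list} applies to each factor other than $\SM^2$.
\end{proof}

\begin{Remark}\label{wallach}
The space $\Sp(3)/\Sp(1)^3$, which has $b_2=0$, does admit an embedding \eqref{emb}. Its cohomology is generated by the real and imaginary parts of a complex class $u$ of degree $4$, with relations $u\bar u=0$ and $\operatorname{Im}u^3=0$. On $\RM^{12}=(\RM^2)^3\oplus\CM^3$, let $v_1,v_2,v_3$ be the area forms of the three planes, let $w_{12},w_{13},w_{23}$ be the complex coordinate $1$-forms, and put $w_{ji}:=\bar w_{ij}$. Then
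$$u:=v_1w_{12}w_{13}+v_2w_{21}w_{23}+v_3w_{31}w_{32}$$
satisfies $u\bar u=0$ and $u^3\ne0$. After multiplying $u$ by a complex number, $u^3$ is real.
\end{Remark}

\section{The classification for invariant metrics}

In this section $g$ is an invariant formal metric on $M=G/H$. We first derive two constraints on its harmonic forms.

\begin{Lemma}\label{iso}
Every harmonic $k$-form $a$ satisfies $|\iota_va|_g^2=\frac km|v|_g^2|a|_g^2$ for all $v\in\m$.
\end{Lemma}

\begin{proof}
Embed $A$ in $\Lambda^*\m^*$ by means of the harmonic forms. The image is stable under the Hodge star, so $\pi$ is the orthogonal projection. For the derivation $X:=v^\flat\wedge\iota_v$, Lemma \ref{retr} and Proposition \ref{der} show that $\pi X|_A$ is a multiple of $E$. In top degree $X$ is multiplication by $|v|_g^2$. Hence $\pi Xa=\frac km|v|_g^2\,a$, and we take the scalar product with $a$.
\end{proof}

Let $(e_i)$ be a $Q$-orthonormal basis of $\m$ adapted to the planes $\m_\alpha$, with dual basis $(e^i)$, and let $x_i:=g(e_i,e_i)$. For a form $a$ of even degree we set
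\begin{equation}\label{br}
\{a,a\}:=\sum_{i,j,k}\frac{x_k}{x_ix_j}\,\la[e_i,e_j],e_k\ra\; e^k\wedge\iota_{e_i}a\wedge\iota_{e_j}a .
\end{equation}

\begin{Definition}
A subset $\R_0\subset\R$ is {\em saturated} if it contains every root in the lattice $\ZM\R_0$. It is then the root system of a connected subgroup $K\supset T$. The tangent space $\n$ of $K/(K\cap H)\subset M$ is the sum of the $\m_\alpha$ with $\alpha\in\R_0\cap\W$.
\end{Definition}

\begin{Lemma}\label{res}
Let $a$ be a harmonic form of even degree and let $\R_0$ be saturated. Then $\{a|_\n,a|_\n\}=0$, where the sum \eqref{br} is taken over a basis of $\n$ only.
\end{Lemma}

\begin{proof}
On invariant forms $d=-\frac12\sum\la[e_i,e_j],e_k\ra\, e^i\wedge e^j\wedge\iota_{e_k}$, and the codifferential is the algebraic $g$-adjoint
$$\delta=\frac12\sum\frac{x_k}{x_ix_j}\la[e_i,e_j],e_k\ra\, e^k\wedge\iota_{e_i}\iota_{e_j}.$$
Thus $\{a,a\}=\delta(a\wedge a)-2a\wedge\delta a=0$. The weights of $\Lambda^*\n$ lie in $\ZM\R_0$, and those of the complement of $\n$ in $\m$ do not. Since $a$ is $T$-invariant, $(\iota_va)|_\n=0$ for all $v\perp\n$. Hence only basis vectors of $\n$ contribute to $\{a,a\}|_\n$.
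\end{proof}

We now examine the semisimple subgroups $H$, which are recalled in (R3).

\begin{Proposition}\label{class}
If $G$ is classical and $H$ is semisimple, then $(G,H)$ is a symmetric pair.
\end{Proposition}

\begin{proof}
We have to exclude block diagonal subgroups of $\SO(n)$ and $\Sp(n)$ with at least three blocks.

{\bf Case 1.} Let $M=\SO(n)/\prod\SO(n_i)$ with all $n_i\ne2$. We may assume that $n_1$ is even. The summands $\m_{ij}=\RM^{n_i}\otimes\RM^{n_j}$ are irreducible, so conjugation by any coordinate reflection is an isometry of $g$. Let $a$ be the harmonic form representing the Euler class of the first tautological bundle. It is non-zero, because this bundle restricts to the tangent bundle on a sphere $\SO(n_1+1)/\SO(n_1)\subset M$.

Each coordinate reflection in the first block sends $a$ to $-a$. So when $a$ is expanded in the matrix entries of $\m$, each monomial involves all $n_1$ indices of the first block. An entry has at most one such index, and $a$ has degree $n_1$. Therefore only entries of the summands $\m_{1j}$ occur, and $\iota_va=0$ for $v\in\m_{23}$. This contradicts Lemma \ref{iso}.

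{\bf Case 2.} Let $M=\Sp(n)/\prod\Sp(n_i)$. Choosing one coordinate in each of three blocks gives a saturated subsystem $C_3$, with corresponding submanifold $M'=\Sp(3)/\Sp(1)^3$. By \eqref{borel}, $H^4(M)$ maps onto $H^4(M')=\RM^2$. By Lemma \ref{res}, there is a space of dimension at least two of closed invariant $4$-forms $a$ on $M'$ with $\{a,a\}=0$.

Let $\xi,\eta,\zeta$ be the quaternion-valued $1$-forms on $\n$ given by the matrix entries $(2,3)$, $(3,1)$, $(1,2)$, and let $x_1,x_2,x_3$ be the corresponding coefficients of $g$. Up to sign, the three components of the curvature are the imaginary $2$-forms
$$F_1=\zeta\bar\zeta+\bar\eta\eta,\qquad F_2=\xi\bar\xi+\bar\zeta\zeta,\qquad F_3=\eta\bar\eta+\bar\xi\xi .$$
The invariant $3$-forms are the multiples of $\re(\xi\eta\zeta)$. The closed invariant $4$-forms thus form a space of dimension three, consisting of the forms $a=\sum k_i\re(F_i^2)$. Up to a common factor, the gradients of $a$ with respect to $\xi,\eta,\zeta$ are
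\begin{align*}
a_\xi&=k_2F_2\xi-k_3\xi F_3=(k_2-k_3)\xi\bar\xi\xi+k_2\bar\zeta\zeta\xi-k_3\xi\eta\bar\eta,\\
a_\eta&=k_3F_3\eta-k_1\eta F_1=(k_3-k_1)\eta\bar\eta\eta+k_3\bar\xi\xi\eta-k_1\eta\zeta\bar\zeta,\\
a_\zeta&=k_1F_1\zeta-k_2\zeta F_2=(k_1-k_2)\zeta\bar\zeta\zeta+k_1\bar\eta\eta\zeta-k_2\zeta\xi\bar\xi,
\end{align*}
and $\{a,a\}=0$ reads
\begin{equation}\label{quat}
x_1^2\re(\xi a_\eta a_\zeta)+x_2^2\re(a_\xi\eta a_\zeta)+x_3^2\re(a_\xi a_\eta\zeta)=0 .
\end{equation}

Write $\bar\xi\xi=\sum\omega_s\mathbf i_s$ and $\eta\bar\eta=\sum\omega'_s\mathbf i_s$, where $\mathbf i_1,\mathbf i_2,\mathbf i_3$ are the imaginary units. By $\Sp(1)\times\Sp(1)$-equivariance, $\xi\omega_s=-\frac13(\xi\bar\xi\xi)\mathbf i_s$ and $\omega_s'\eta=-\frac13\mathbf i_s(\eta\bar\eta\eta)$. Since $\sum_{s,t}\mathbf i_s\mathbf i_t\mathbf i_s\mathbf i_t=-3$, we obtain
$$\xi(\eta\bar\eta)(\bar\xi\xi)\eta=-\tfrac13(\xi\bar\xi\xi)(\eta\bar\eta\eta).$$
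The part of \eqref{quat} of degree $(3,3,1)$ in $(\xi,\eta,\zeta)$ is therefore the non-zero form $\re(\xi\bar\xi\xi\,\eta\bar\eta\eta\,\zeta)$ multiplied by
$$\Phi-\tfrac23x_3^2k_3^2,\qquad\text{where}\quad\Phi:=\sum_{\rm cyclic}x_1^2(k_1k_2+k_1k_3-k_2k_3).$$
By cyclic symmetry, \eqref{quat} implies $x_1|k_1|=x_2|k_2|=x_3|k_3|$. These equations define four lines in $\RM^3$, so they cannot hold on a plane.
\end{proof}

In the next two lemmas $G$ is of type $E$ or $F_4$.

\begin{Definition}
A {\em triangle} is a triple of weights $\alpha,\beta,\gamma\in\W$ of equal length with $\alpha+\beta+\gamma=0$. We denote by $\tau\subset\ft$ the plane which it spans, and by $B$ the symmetric bilinear form on $\tau$ with
$$B(u,u)=x_\alpha^2\la\beta,u\ra\la\gamma,u\ra+x_\beta^2\la\gamma,u\ra\la\alpha,u\ra+x_\gamma^2\la\alpha,u\ra\la\beta,u\ra .$$
\end{Definition}

Whatever the metric is, we have
\begin{equation}\label{nonnull}
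B(u,u)=-x_\gamma^2\la\alpha,u\ra^2<0\qquad\text{for }0\neq u\in\tau\cap\gamma^\perp .
\end{equation}

\begin{Lemma}\label{tri}
Let $\R'$ be a set of roots orthogonal to a triangle, such that $\{\pm\alpha,\pm\beta,\pm\gamma\}\cup\R'$ is saturated. Let $\n'$ be the sum of the $\m_\mu$ with $\mu\in\R'\cap\W$, and let $F':=F|_{\n'}$. Suppose that $\n'$ carries no non-zero $T$-invariant form of degree $2k-1$, where $k\geq1$. Then for every $f\in P$ of degree $k+1$, the $\tau$-valued $2k$-form
$$u:=\pr_\tau\big((\operatorname{grad}f)(F')\big)$$
satisfies $B(u,u)=0$ in $\Lambda^{4k}(\n')^*$.
\end{Lemma}

\begin{proof}
We have $\n=\n_\tau\oplus\n'$, where $\n_\tau:=\m_\alpha\oplus\m_\beta\oplus\m_\gamma$ commutes with $\n'$. Forms on $\n$ are bigraded accordingly, and $d$ has components of bidegrees $(1,0)$ and $(0,1)$. As $\tau$ acts trivially on $\n'$ and $\tau^\perp\subset\ft$ acts trivially on $\n_\tau$, a $T$-invariant form is a sum of products of $T$-invariant forms on the two summands. Its components of bidegrees $(1,*)$ and $(*,2k-1)$ therefore vanish.

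Let $a$ be the harmonic form cohomologous to $f(F)$. By the above, the differential of an invariant form has no component of bidegree $(2,2k)$ on $\n$. So this component is the same for $a$ and for $f(F)$. Since $F|_\n=\alpha z_\alpha+\beta z_\beta+\gamma z_\gamma+F'$, it equals
$$a'=z_\alpha\wedge\la\alpha,u\ra+z_\beta\wedge\la\beta,u\ra+z_\gamma\wedge\la\gamma,u\ra .$$

The components of $a|_\n$ of degree $1$ or $3$ in $\n_\tau$ vanish. Hence the part of bidegree $(3,4k)$ of $\{a|_\n,a|_\n\}$ is obtained by inserting $a'$ in \eqref{br} and summing over a basis of $\n_\tau$. In complex coordinates on the three oriented planes, the $3$-form $\Psi:=\la[\cdot,\cdot],\cdot\ra$ on $\n_\tau$ is $\re(c\,w_\alpha w_\beta w_\gamma)$ with $c\ne0$. Contracting with two of the area forms rotates two of these coordinates through a right angle, which turns $\Psi$ into $-\Psi$. The part in question is thus a non-zero multiple of $\Psi\wedge B(u,u)$. It vanishes by Lemma \ref{res}.
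\end{proof}

For semisimple $H$ we write $\ft=\bigoplus\ft_j$, according to the simple summands of $\h$.

\begin{Lemma}\label{eig}
Let $p$ be the orthogonal projection onto a sum of some of the $\ft_j$. Then the plane $\tau$ of any triangle contains an eigenvector of $p$. If one of $\alpha,\beta,\gamma$ is an eigenvector, then $p(\tau)\subset\tau$.
\end{Lemma}

\begin{proof}
We apply Lemma \ref{tri} with $k=1$, $f(x)=\frac12|px|^2$ and $\R':=\R\cap\tau^\perp$. This is allowed by (R4). We get $u=\sum u_\mu z_\mu$, where $u_\mu:=\pr_\tau(p\mu)$ and $\mu$ runs over $(\R'\cap\W)/\pm$. Hence
$$B(u_\mu,u_\nu)=0$$
for all $\mu\ne\pm\nu$ in $\R'\cap\W$. A root $\mu\in\R'\cap\R(\h)$ is an eigenvector of $p$, so $u_\mu=0$. The equation therefore holds for all $\mu\ne\pm\nu$ in $\R'$. By (R4), $\R'$ spans $\tau^\perp$ and each of its elements is a sum of two others. It follows that $B$ vanishes identically on $U:=\pr_\tau(p(\tau^\perp))$.

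The orthogonal complement of $U$ in $\tau$ is $\{v\in\tau\mid pv\in\tau\}$. This space is $p$-invariant, and it is non-zero because $B\ne0$. So it contains an eigenvector. If $\gamma$ is an eigenvector, then $U\subset\gamma^\perp$, and $U=0$ by \eqref{nonnull}.
\end{proof}

\begin{Proposition}\label{exc}
If $G$ is exceptional and $H$ is semisimple, then $(G,H)$ is a symmetric pair, or $M$ is $\G_2/\SU(3)$ or $\F_4/\Spin(8)$.
\end{Proposition}

\begin{proof}
For $\G_2$ this follows from (R3). Assume that the pair is not symmetric.

{\bf Case 1.} Let $G$ be of type $E$. Since $[\m,\m]\not\subset\h$, a triangle exists. We claim that every triangle lies in one of the $\ft_j$.

Let $p$ be as in Lemma \ref{eig}. After replacing $p$ by $1-p$ if necessary, we have $\dim p(\tau)\le1$. Suppose that $p(\tau)$ is a line, and choose a root $\rho\in\R(\h)$ in the image of $p$ which is not orthogonal to it. The scalar products of $\rho$ with $\alpha,\beta,\gamma$ lie in $\{0,\pm1\}$ and have sum zero. So one of them vanishes, say $\la\rho,\gamma\ra=0$, and then $p\gamma=0$. By Lemma \ref{eig}, $\tau$ is $p$-invariant, so $(1-p)(\tau)$ is a line too. The same argument shows that $1-p$ kills one of $\alpha,\beta,\gamma$. That root is orthogonal to $\gamma$, which is absurd. Thus $\tau$ lies in the kernel or in the image of each $p$, and the claim follows.

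Consider a triangle in $\ft_j$ and a weight $\mu\notin\tau$ which is not orthogonal to it. We may assume that $\la\mu,\alpha\ra=1$ and $\la\mu,\beta\ra=-1$. Then $\mu-\alpha$ and $\mu+\beta$ are roots with difference $\gamma\in\W$, so at least one of them is in $\W$. Hence $\mu$ belongs to a triangle containing $-\alpha$ or $\beta$, and $\mu\in\ft_j$ by the claim.

The triangles in $\ft_j$ are permuted by the Weyl group of $H$, so they span $\ft_j$. Consequently every root of $G$ lies in $\ft_j$ or is orthogonal to it. As $G$ is simple, $\ft_j=\ft$. So $H$ is simple, and $M=\E_8/\SU(9)$ by (R3).

In this last case $\ft$ is the hyperplane of $\RM^9$ with coordinate sum zero. The weights are the vectors $\pm\varepsilon_{ijk}$, where $\varepsilon_{ijk}:=\varepsilon_i+\varepsilon_j+\varepsilon_k-\frac13(1,\dots,1)$ for distinct $i,j,k$. We take
$$(\alpha,\beta,\gamma)=(\varepsilon_{123},\varepsilon_{456},\varepsilon_{789}),\qquad(\mu_1,\mu_2,\mu_3,\mu_4)=(\varepsilon_{147},\varepsilon_{158},\varepsilon_{248},\varepsilon_{257}).$$
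The $\mu_i$ are orthogonal to each other and to $\tau$. Lemma \ref{tri} applies with $\R'=\{\pm\mu_i\}$, $k=2$ and $f$ the sum of the cubes of the coordinates. Here $F'=\sum\mu_iz_i$ with $z_i:=z_{\mu_i}$. The coordinatewise product of $\mu_1$ and $\mu_2$ has scalar products $\frac23,-\frac13,-\frac13$ with $\alpha,\beta,\gamma$, so it projects to $\frac13\alpha$. Treating the other pairs in the same way, we find
$$u=2\alpha(z_1z_2+z_3z_4)+2\beta(z_1z_3+z_2z_4)+2\gamma(z_1z_4+z_2z_3).$$
Hence $B(u,u)=-24(x_\alpha^2+x_\beta^2+x_\gamma^2)z_1z_2z_3z_4\ne0$, a contradiction.

{\bf Case 2.} Let $G=\F_4$, with roots $\pm\varepsilon_i\pm\varepsilon_j$, $\pm\varepsilon_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. By (R3) there are four subalgebras to exclude.

Three of them are the block diagonal subalgebras $D_3+B_1$, $D_2+B_2$ and $D_2+D_2$ of $B_4$. For each of them the roots
$$\alpha=\tfrac12(-1,1,1,1),\qquad\beta=\tfrac12(-1,-1,-1,-1),\qquad\gamma=\varepsilon_1$$
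form a triangle. Let $p$ be the projection onto the Cartan subalgebra of the second block, spanned by $\varepsilon_4$ or by $\varepsilon_3,\varepsilon_4$. Then $p\gamma=0$ and $p\alpha\notin\tau$, contrary to Lemma \ref{eig}.

For $\h=A_2+\tilde A_2$, the module $\m^\CM$ is the sum of $\CM^3\otimes S^2\CM^3$ and its dual. Let $\lambda_i$ and $\lambda_i'$ be the weights of the two copies of $\CM^3$. The weights $\lambda_i+2\lambda'_i$, $1\le i\le3$, form a triangle whose plane meets neither $\ft_1$ nor $\ft_2$ outside the origin. This again contradicts Lemma \ref{eig}.
\end{proof}

The space $\F_4/\Spin(8)$ has no cohomology in degrees $1$ to $7$, and Lemma \ref{tri} gives no information. It is one of the spaces studied in \cite{az}. We give an independent proof, valid for all invariant metrics.

\begin{Proposition}\label{f4}
No invariant metric on $M=\F_4/\Spin(8)$ is formal.
\end{Proposition}

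\begin{proof}
Here $\m=V_1\oplus V_2\oplus V_3$ is the sum of the vector representation and the two half-spin representations. The group $N_G(H)/H\simeq\mathfrak S_3$ permutes the $V_i$ and acts on the invariant forms. By \eqref{borel}, $H^8(M)$ is its two-dimensional irreducible representation, and there are no $\mathfrak S_3$-invariant classes of positive degree. Thus $H^8(M)$ has a basis $a,b$ with $a^2+b^2=0$. It suffices to find a linear functional $\ell$ on $16$-forms such that $\ell(a\wedge a)>0$ for every non-zero harmonic $8$-form $a$.

{\bf Step 1: Invariant forms.} Forms on $\m$ have a triple degree, called their type. Invariance under the center of $\Spin(8)$ forces the three degrees to have the same parity. The decompositions
$$V_j\otimes V_k=V_i\oplus\Lambda^3V_i\quad(i,j,k\text{ distinct}),\qquad V_3\otimes V_3=\RM\oplus\Lambda^2V_1\oplus\Lambda^4_-V_1$$
and $\Lambda^2V_i\simeq\h$ show that the invariant forms of each of the types $(1,1,1)$, $(5,1,1)$, $(7,1,1)$, $(3,3,1)$ and $(6,2,0)$ form a line.

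Let $\theta^1,\dots,\theta^8$ be orthonormal coordinates on $V_1$, and let $\phi,\psi$ be the tautological $1$-forms with values in $V_2,V_3$. Let $\sigma_1,\dots,\sigma_8$ be the anticommuting symmetric involutions of $V_2\oplus V_3$ given by Clifford multiplication. With the usual notation for ordered products, put
$$X_k:=\sum_{|I|=k}\theta^I\la\phi,\sigma_I\psi\ra\quad(k\text{ odd}),\qquad X_k:=\sum_{|I|=k}\theta^I\la\phi,\sigma_I\phi\ra\quad(k=2,6).$$
The form $X_1$ is proportional to $\la[\cdot,\cdot],\cdot\ra$, so it is $\mathfrak S_3$-invariant. After rescaling $d$ we have $d=\partial_1+\partial_2+\partial_3$, where $\partial_i=\sum(\iota_eX_1)\wedge\iota_e$ and $e$ runs over an orthonormal basis of $V_i$. The operator $\partial_i$ lowers the $i$-th degree by one and raises the other two by one. With $\Omega_i:=\partial_iX_1$, the definitions give
\begin{equation}\label{dX}
\Omega_3=\pm2X_2,\qquad \partial_2X_2=\pm6X_3,\qquad \partial_2X_6=\pm14X_7,\qquad \partial_1\theta^{1\dots8}=\pm X_7 .
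\end{equation}

We need some $Q$-norms. The $28$ forms $\la\phi,\sigma_I\phi\ra$ with $|I|=2$ are orthogonal and have square norm $16$. The same holds for $|I|=6$, and with $\psi$ in place of $\phi$. Hence
\begin{equation}\label{n1}
|X_6|^2=448,\qquad|\Omega_2\Omega_3|^2=16\cdot70\cdot6\cdot16^2=64\cdot70\cdot384 .
\end{equation}
For $|I|=4$ put $\chi_i:=\la\phi,\sigma_i\psi\ra\la\phi,\sigma_I\sigma_i\psi\ra$. Up to sign, the coefficient of $\theta^I$ is $\sum_{i\in I}\chi_i$ in $X_3X_1$, and $\sum_{i\notin I}\chi_i$ in $\partial_1X_5$. If $i,j$ are both in $I$ or both outside $I$, then, with traces taken on $V_2$,
$$\la\chi_i,\chi_j\ra=\big(\tr\sigma_i\sigma_j\big)^2+\big(\tr\sigma_i\sigma_j\sigma_I\big)^2-2\tr(\sigma_i\sigma_j\sigma_i\sigma_j)=32\delta_{ij}+16 .$$
Therefore
\begin{equation}\label{n2}
|X_3X_1|^2=|\partial_1X_5|^2=70\cdot384 .
\end{equation}

{\bf Step 2: Closed $8$-forms.} Let $\Theta_3$ be the pull-back of a non-zero parallel $8$-form under the fibration $M\to\OP^2$ with vertical space $V_3$. Since $b_8(\OP^2)=1$, it is self-dual on $(V_1\oplus V_2,Q)$ for a suitable orientation. Its component $\Theta_3^{800}$ of type $(8,0,0)$ is non-zero, because $V_1$ is tangent to a projective line. The equation $d\Theta_3=0$ in type $(7,1,1)$, together with \eqref{dX} and \eqref{n1}, gives
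\begin{equation}\label{ratio}
|\Theta_3^{800}|^2:|\Theta_3^{620}|^2=14^2:448=7:16 .
\end{equation}

Let $\Theta_1,\Theta_2$ be the images of $\Theta_3$ under cyclic permutations. The three classes span $H^8(M)$ and have sum zero. Choosing a cyclically invariant primitive, we get
\begin{equation}\label{rel}
\sum_i(\Theta_i+dS_i+dR_i)=0,
\end{equation}
where $S_1$ has type $(5,1,1)$, $R_3$ has type $(3,3,1)$, and the other $S_i,R_i$ are their cyclic images. By \eqref{rel} in type $(6,2,0)$, $S_1$ is a non-zero multiple of $X_5$.

Put $Y:=\Omega_2\Omega_3$ and $Y':=(\partial_2\Omega_3)X_1=\pm12X_3X_1$. From $d^2X_1=0$ we obtain $\partial_3\Omega_2=-\partial_2\Omega_3$, so
$$\partial_2(\Omega_3X_1)=Y+Y',\qquad \partial_3(\Omega_2X_1)=Y-Y'.$$
The transposition of $V_2$ and $V_3$ shows that $Y\perp Y'$, and $|Y'|=\frac32|Y|>0$ by \eqref{n1} and \eqref{n2}. In particular $\Omega_iX_1\ne0$, so $R_i=\rho\,\Omega_iX_1$ for a constant $\rho$. In type $(4,2,2)$, \eqref{rel} reads
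\begin{equation}\label{three}
\partial_1S_1+\partial_2R_3+\partial_3R_2=0 .
\end{equation}
Thus $\rho\neq0$ by \eqref{n2}. The terms of \eqref{three} are $-2\rho Y$ and $\rho(Y\pm Y')$, and their pairwise scalar products are negative.

The $S_i$ and $R_i$ span the invariant $7$-forms, so every closed invariant $8$-form can be written as
$$a=\sum_i(t_i\Theta_i+s_i\,dS_i+r_i\,dR_i).$$
By \eqref{rel}, its components of types $(8,0,0)$, $(6,2,0)$, $(4,4,0)$, $(2,6,0)$, $(0,8,0)$ are those of $\Theta_3$ multiplied respectively by
\begin{equation}\label{coef}
t_3-t_2,\qquad t_3-s_1,\qquad t_3-r_3,\qquad t_3-s_2,\qquad t_3-t_1 .
\end{equation}
Its component of type $(4,2,2)$ is $s_1\partial_1S_1+r_3\partial_2R_3+r_2\partial_3R_2$. The remaining components follow by cyclic permutation.

{\bf Step 3: A maximum principle.} Different types are $g$-orthogonal, and on each type $g$ is a positive multiple of $Q$. If $w_1+w_2+w_3=0$, then $|\sum c_iw_i|^2=-\sum_{i<j}\la w_i,w_j\ra(c_i-c_j)^2$. By Step 2, $|a|_g^2$ is therefore a combination, with non-negative coefficients, of squared differences of the nine numbers $t_i,s_i,r_i$. The coefficients of $(t_i-s_j)^2$ and $(r_i-s_j)^2$ are positive for $i\ne j$.

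If $a$ is harmonic, it minimizes $|a|_g^2$ for fixed $t_1,t_2,t_3$. The maximum principle on this connected weighted graph shows that all $s_i$ lie between $\min t_j$ and $\max t_j$.

By \eqref{ratio}, \eqref{coef} and self-duality, the component of type $(8,8,0)$ of $a\wedge a$ is a fixed non-zero form multiplied by
$$14(t_3-t_1)(t_3-t_2)+32(t_3-s_1)(t_3-s_2)+c\,(t_3-r_3)^2,$$
with a constant $c\ge0$. Let $\ell(a\wedge a)$ be the sum of this coefficient and its two cyclic images.

For a non-zero harmonic form the $t_i$ are not all equal. By rescaling $a$ and adding a constant to all nine numbers, we may assume that they are $0,t,1$ in some order, with $0\le t\le1$. The first terms add up to $14(1-t+t^2)$. Among the second terms, two are non-negative and the third is at least $-32t(1-t)$. Hence
$$\ell(a\wedge a)\ge14-46\,t(1-t)\ge\tfrac52>0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
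On the listed products all harmonic forms are parallel, so the metric is formal.

Conversely, let $g$ be formal. Distinct planes $\m_\alpha$ are $g$-orthogonal, so $(M,g)$ is the Riemannian product of its factors. A form on a factor is harmonic if and only if its pull-back to $M$ is. Each factor is thus formal, and we may assume that $G$ is simple of rank at least $2$.

If $b_2(M)>0$, then $M$ is one of the spaces of Proposition \ref{list}. The closed invariant $2$-forms are the multiples of a single form $\omega=\sum c_\alpha z_\alpha$, which is harmonic because there are no invariant $1$-forms. By Lemma \ref{iso}, $|c_\alpha|/x_\alpha$ is independent of $\alpha$. So up to scale there is at most one invariant formal metric. It must be the symmetric metric, or the invariant K\"ahler metric if $M=Z$.

If $b_2(M)=0$, then $H$ is semisimple. By Propositions \ref{class}, \ref{exc} and \ref{f4}, either $(G,H)$ is a symmetric pair or $M=\G_2/\SU(3)=\SM^6$. In both cases the isotropy representation is irreducible, so $g$ is a symmetric metric.
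\end{proof}

\appendix
\section{Root systems}

We collect the standard facts used above; see \cite{bou} for background. The root system $\R$ is irreducible, except in (R1). The degrees of the basic invariants are as follows.
$$
\begin{array}{c|l|c}
\R&\text{degrees}&\kappa\\\hline
A_r\ (r\ge2)&2,3,\dots,r+1&1\\
B_r,\ C_r\ (r\ge2)&2,4,\dots,2r&2\\
D_r\ (r\ge4)&2,4,\dots,2r-2\text{ and }r&2\\
G_2&2,6&4\\
F_4&2,6,8,12&4\\
E_6&2,5,6,8,9,12&3\\
E_7&2,6,8,10,12,14,18&4\\
E_8&2,8,12,14,18,20,24,30&6
\end{array}
$$

\begin{description}
\item[(R1)] For any Weyl group, the Jacobian of a system of basic invariants with respect to linear coordinates is a non-zero multiple of the product of the positive roots.

\item[(R2)] If $0\neq x\in\ft^\CM$ and $f_1(x)=\dots=f_{r-1}(x)=0$, then no root vanishes at $x$. These points are the eigenvectors of the Coxeter elements for the eigenvalue $e^{2\pi i/d_r}$, see \cite{ko,sp}.

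\item[(R3)] The proper semisimple subalgebras of maximal rank are classified in \cite{bs,dy}. There are none in type $A$. In $\mathfrak{sp}(n)$ they are the sums $\bigoplus\mathfrak{sp}(n_i)$ with $\sum n_i=n$. In $\mathfrak{so}(n)$ they are the sums $\bigoplus\mathfrak{so}(n_i)$ with $\sum n_i=n$, all $n_i\ne2$ and at most one $n_i$ odd; a block of size $1$ is allowed.

In $G_2$ they are $A_2$ and the symmetric subalgebra $A_1+\tilde A_1$. In $F_4$ they are the symmetric subalgebras $B_4$ and $C_3+A_1$, the subalgebra $A_2+\tilde A_2$, and the subalgebras $D_4$, $D_3+B_1$, $D_2+B_2$, $D_2+D_2$ of $B_4$. In type $E$, the simple ones are $A_8\subset E_8$ and the symmetric subalgebras $A_7\subset E_7$ and $D_8\subset E_8$.

\item[(R4)] The roots orthogonal to a subsystem of type $A_2$ in $F_4$, $E_6$, $E_7$, $E_8$ form a system of type $A_2$, $A_2+A_2$, $A_5$, $E_6$ respectively. In $F_4$, one of the two systems consists of long roots and the other of short roots. The union of the two systems is saturated, because a vector of its lattice with two non-zero components has square length at least $3$.
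\end{description}

\begin{thebibliography}{99}

\bibitem{az} M. Amann, W. Ziller, {\sl Geometrically formal homogeneous metrics of positive curvature}, J. Geom. Anal. {\bf 26} (2016), 996--1010.

\bibitem{bgm} A. Berdnikov, L. Guth, F. Manin, {\sl Degrees of maps and multiscale geometry}, Forum Math. Pi {\bf 12} (2024), e2.

\bibitem{bm} A. Berdnikov, F. Manin, {\sl Scalable spaces}, Invent. Math. {\bf 229} (2022), 1055--1100.

\bibitem{b} A. Borel, {\sl Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. {\bf 57} (1953), 115--207.

\bibitem{bs} A. Borel, J. de Siebenthal, {\sl Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. {\bf 23} (1949), 200--221.

\bibitem{bou} N. Bourbaki, {\it Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris (1968).

\bibitem{dy} E. B. Dynkin, {\sl Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik {\bf 30} (1952), 349--462.

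\bibitem{gn} J.-F. Grosjean, P.-A. Nagy, {\sl On the cohomology algebra of some classes of geometrically formal manifolds}, Proc. London Math. Soc. {\bf 98} (2009), 607--630.

\bibitem{hp} S. Heikkil\"a, P. Pankka, {\sl De Rham algebras of closed quasiregularly elliptic manifolds are Euclidean}, Ann. of Math. {\bf 201} (2025), 459--488.

\bibitem{ko} B. Kostant, {\sl The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. {\bf 81} (1959), 973--1032.

\bibitem{k} D. Kotschick, {\sl On products of harmonic forms}, Duke Math. J. {\bf 107} (2001), 521--531.

\bibitem{kt03} D. Kotschick, S. Terzi\'c, {\sl On formality of generalized symmetric spaces}, Math. Proc. Cambridge Philos. Soc. {\bf 134} (2003), 491--505.

\bibitem{kt09} D. Kotschick, S. Terzi\'c, {\sl Chern numbers and the geometry of partial flag manifolds}, Comment. Math. Helv. {\bf 84} (2009), 587--616.

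\bibitem{kt11} D. Kotschick, S. Terzi\'c, {\sl Geometric formality of homogeneous spaces and of biquotients}, Pacific J. Math. {\bf 249} (2011), 157--176.

\bibitem{mps} A. Moroianu, M. Pilca, U. Semmelmann, {\sl Homogeneous almost quaternion-Hermitian manifolds}, Math. Ann. {\bf 357} (2013), 1205--1216; arXiv:1211.4383.

\bibitem{st} H. Shiga, M. Tezuka, {\sl Rational fibrations, homogeneous spaces with positive Euler characteristics and Jacobians}, Ann. Inst. Fourier {\bf 37} (1987), 81--106.

\bibitem{sp} T. A. Springer, {\sl Regular elements of finite reflection groups}, Invent. Math. {\bf 25} (1974), 159--198.

\bibitem{su} D. Sullivan, {\sl Differential forms and the topology of manifolds}, in: Manifolds, Tokyo 1973, Univ. Tokyo Press (1975), 37--49.

\end{thebibliography}
\end{document}
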